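\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Three families of reflection Hopf algebras]{A uniform proof for three families of reflection Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ferraro, Kirkman, Moore and Won proved that Pansera's Hopf algebras $H_{2n^2}$ and Masuoka's Hopf algebras $\cA_{4m}$ and $\cB_{4m}$ act inner-faithfully, with regular fixed rings, on certain Artin-Schelter regular algebras of dimension two or three. We give a short proof that treats all of these actions by one argument. Each Hopf algebra has a commutative Hopf subalgebra of index two, whose action is a group grading. On the identity component the Hopf algebra acts through an involution that interchanges two generators. This involution gives both the fixed ring and the faithfulness of the action.
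\end{abstract}

\maketitle

\section*{Introduction}

We work over $\kk=\mathbb{C}$. By the theorem of Chevalley \cite{Chev} and Shephard and Todd \cite{ST}, a finite linear group has a polynomial ring of invariants exactly when it is generated by reflections. In noncommutative invariant theory the polynomial ring is replaced by an Artin-Schelter (AS) regular algebra $A$, and the group by a semisimple Hopf algebra $H$ for which $A$ is a graded $H$-module algebra. The action is required to be \emph{inner-faithful}: the annihilator of $A$ contains no nonzero Hopf ideal. Following Kirkman, Kuzmanovich and Zhang \cite{KKZ2}, $H$ is a \emph{reflection Hopf algebra for $A$} if, in addition, $A^H$ is AS regular.

Ferraro, Kirkman, Moore and Won \cite{FKMW} found such actions for the Hopf algebras $H_{2n^2}$ of Pansera \cite{P} and $\cA_{4m}$, $\cB_{4m}$ of Masuoka \cite{M}. Their proof runs separately for $H_{2n^2}$, for $\cB_{4m}$, and for $\cA_{4m}$ with $m$ odd and $m$ even. Each time they classify the simple modules and compute the fusion rules. They decide inner-faithfulness using descriptions of Hopf ideals and a theorem of Passman and Quinn \cite{PQ}. They then find the invariants from formulas for the action on a general monomial.

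None of these steps is needed here. In all three families $H=K+Kz$, where $K$ is a commutative Hopf subalgebra, so an action of $K$ is a grading by a finite group. On the two-dimensional algebra generated by $u$ and $v$, the identity component of this grading is generated by three commuting elements $w,X,Y$, and $z$ fixes $w$ and interchanges $X$ and $Y$. Two elementary lemmas then show that the fixed ring is $\kk[w,X+Y]$ and that $H$ acts faithfully. The three-dimensional algebras contribute one more invariant, $t^2$. The table lists $w,X,Y$ for the seven cases of the theorem below.

\begin{center}
\vspace*{.1in}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c||c|c|c|}
\hline
Case & Hopf algebra & $w$ & $X$ & $Y$\\
\hline\hline
(1), (2) & $H_{2n^2}$ & $u^nv^n$ & $u^n$ & $v^n$\\
\hline
(3) & $\cB_{4m}$ & $u^2$ & $(uv)^m$ & $-(vu)^m$\\
\hline
(4) & $\cA_{4m}$, $m$ odd & $u^2$ & $(uv)^m$ & $(vu)^m$\\
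\hline
(5) & $\cA_{4m}$, $m$ even & $uv$ & $u^m$ & $v^m$\\
\hline
(6), (7) & $\cA_{4m}$, $m$ even & $u^2$ & $(uv)^{m/2}$ & $-(vu)^{m/2}$\\
\hline
\end{tabular}
\vspace*{.1in}
\end{center}

The modules in the statement keep their names from \cite{FKMW} and are defined in Sections \ref{sec:P}--\ref{sec:even}. Let $m,n\geq2$, $\varepsilon=\pm1$ and $p=-e^{\pi\sqrt{-1}/n}$. Put $\lambda=e^{\pi\sqrt{-1}/m}$ for $\cB_{4m}$ and $\lambda=e^{2\pi\sqrt{-1}/m}$ for $\cA_{4m}$.

\begin{theorem}[{\cite[Theorem 0.2]{FKMW}}]\label{thm:main}
In each of the following cases $H$ is a reflection Hopf algebra for $A$.
\begin{enumerate}
\item \textup{(Theorem \ref{thm:P})} $H=H_{2n^2}$ acts by $\pi_{i,j}$, with $(i^2-j^2,n)=1$, on
\[A=\kk\langle u,v\rangle/(p^{i^2-j^2}uv-vu).\]
\item \textup{(Theorem \ref{thm:P})} $H=H_{2n^2}$, $n$ even, acts by $\pi_{i,j}$, with $(i^2-j^2,n)=1$, on
\[A=\kk\langle u,v\rangle/(p^{i^2-j^2}uv+vu).\]
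\item \textup{(Theorem \ref{thm:M})} $H=\cB_{4m}$ acts by $\pi_i$, with $(i,2m)=1$, on
\[A=\kk\langle u,v\rangle/(u^2-\lambda^iv^2).\]
\item \textup{(Theorem \ref{thm:M})} $H=\cA_{4m}$, $m$ odd, acts by $\pi_i^{-1}$, with $(i,m)=1$, on
\[A=\kk\langle u,v\rangle/(u^2-\lambda^iv^2).\]
\item \textup{(Theorem \ref{thm:even})} $H=\cA_{4m}$, $m$ even, acts by $\pi_i^{+1}\oplus T_{\varepsilon,\varepsilon,-1}$, with $(i,m)=1$, on
\[A=\frac{\kk\langle u,v\rangle}{(uv-vu)}[t;\sigma],\qquad \sigma(u)=\lambda^iv,\quad\sigma(v)=u.\]
\item \textup{(Theorem \ref{thm:even})} $H=\cA_{4m}$, $m$ even, acts by $\pi_i^{-1}\oplus T_{\varepsilon,\varepsilon,-1}$, with $(i,m)=1$, on
\[A=\frac{\kk\langle u,v\rangle}{(u^2-\lambda^iv^2)}[t;\sigma],\qquad \sigma(u)=\lambda^iv,\quad\sigma(v)=u.\]
\item \textup{(Theorem \ref{thm:even})} $H=\cA_{4m}$, $m\equiv2\pmod 4$, acts by $\pi_i^{-1}\oplus T_{\varepsilon,-\varepsilon,1}$, with $(i,m)=1$, on
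\[A=\frac{\kk\langle u,v\rangle}{(u^2-\lambda^iv^2)}[t;\sigma],\qquad \sigma(u)=u,\quad\sigma(v)=-v.\]
\end{enumerate}
More precisely, each action is faithful, and $A^H$ is the polynomial ring $\kk[w,X+Y]$ in \textup{(1)--(4)} and its Ore extension $\kk[w,X+Y][t^2;\sigma^2]$ in \textup{(5)--(7)}.
\end{theorem}

This wording differs slightly from the introduction of \cite{FKMW}. Part (2) is printed there with no condition on $n$, but it is false for odd $n$; the correct statement is \cite[Theorem 3.12]{FKMW}, and Remark \ref{rem:odd} confirms that the condition is necessary. Part (6) is printed for $m\equiv0\pmod4$ only, although \cite[Section 6]{FKMW} covers all even $m$. We have also dropped the bounds on $i$ and $j$, and written $\oplus$ for the $\otimes$ printed in (5)--(7). The other results of \cite{FKMW}, such as the classification of inner-faithful modules, are not reproved here.

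Several ingredients have appeared before. For $H_{2n^2}$, the passage to the invariants of $K$ is the first step of the computation in \cite{FKMW}, and Lomp \cite{L} describes the fixed ring of one such action as the symmetric polynomials in $u^n$ and $v^n$. Lomp's is the closest earlier argument we know; it does not treat Masuoka's algebras. Those algebras are presented in \cite{FKMW} as extensions of a central Hopf subalgebra of dimension two. We use instead their known description as extensions of a dual dihedral group algebra (see \cite{M,BN}), which puts them on the same footing as Pansera's. Group gradings of $\kk\langle u,v\rangle/(u^2-v^2)$ are studied in \cite{CKWZ,Cr}, and the ring $\kk[w,X,Y]$ already occurs in the proof of \cite[Theorem 4.7]{FKMW}. Finally, Li and Zhu \cite[Theorem 1.4]{LZ} have shown that an inner-faithful homogeneous action of a semisimple Hopf algebra on a noetherian PI AS regular algebra has a prime smash product, which implies faithfulness. We do not use their theorem: we prove faithfulness directly, by a variant of the Dedekind--Artin argument for the independence of automorphisms, and inner-faithfulness follows.

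Section \ref{sec:back} contains the two lemmas. They are applied to Pansera's algebras in Section \ref{sec:P} and to Masuoka's in Section \ref{sec:M}. Section \ref{sec:even} adjoins the variable $t$.

\section{Background}\label{sec:back}

Our reference for Hopf algebras is \cite{Mont}. If $V$ is an $H$-module, then the tensor algebra $T(V)$ is an $H$-module algebra, and so is its quotient by the ideal generated by any submodule. Thus an action on generators extends to an algebra as soon as the defining relations span a submodule.

\subsection{AS regular algebras}

A connected graded algebra $A$ is \emph{AS regular} if its global dimension and Gelfand-Kirillov dimension are finite and $\bigoplus_k\Ext^k_A(\kk,A)$ is one-dimensional. We need only the following standard fact. If $B$ is a noetherian AS regular domain and $\sigma$ is a graded automorphism, then the Ore extension $B[t;\sigma]$, in which $tf=\sigma(f)t$ and $\deg t>0$, is a noetherian AS regular domain of dimension one more.

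This covers polynomial rings and quantum planes. It also covers the algebra $\kk\langle u,v\rangle/(u^2-\mu v^2)$ for $\mu\neq0$, whose relation says that $u+\sqrt{\mu}\,v$ and $u-\sqrt{\mu}\,v$ anticommute. Hence every algebra $A$ in Theorem \ref{thm:main} is an AS regular domain, and the rings displayed there as $A^H$ are AS regular.

\subsection{Faithful actions}

We assume the following for the rest of this section.

\begin{hypothesis}\label{hyp}
$H$ is a finite-dimensional Hopf algebra, $K$ is a commutative semisimple Hopf subalgebra, and $z\in H$ is a unit with $\epsilon(z)=1$ such that
\[
H=K+Kz,\qquad zK=Kz,\qquad z^2\in K,\qquad \Delta(z)=J(z\otimes z)\ \text{ for some }J\in K\otimes K.
\]
\end{hypothesis}

Then $K$ is the algebra of functions on its group $G$ of characters. An $H$-module algebra $A$ is the direct sum of its weight spaces for $K$, and this is a $G$-grading with identity component $A^K$. We write $|f|$ for the weight of a weight vector $f$, and $G_A$ for the set of weights occurring in $A$. The algebra $K$ acts faithfully exactly when $G_A=G$. If $A$ is a domain, then $G_A$ is closed under products and so is a subgroup.

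\begin{lemma}\label{lem:inv}
Let $A$ be an $H$-module algebra.
\begin{enumerate}
\item The element $z$ acts on $A^K$ as an algebra automorphism whose square is the identity, and its fixed ring is $A^H$.
\item If $A$ is a domain, $G_A=G$, and $z$ acts nontrivially on $A^K$, then $H$ acts faithfully on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in A^K$. For $k\in K$ we have $kzg=z(z^{-1}kz)g=\epsilon(k)zg$, so $zg\in A^K$. Also $z^2g=\epsilon(z^2)g=g$. The counit axiom for $z$ gives $(\id\otimes\epsilon)(J)=1$, so for all $f\in A$ and $k\in K$,
\begin{equation}\label{eq:mult}
k(fg)=(kf)g\qquad\text{and}\qquad z(fg)=(zf)(zg).
\end{equation}
This proves (1), since $K$ and $z$ generate $H$.

For (2), choose $0\neq\delta\in A^K$ with $z\delta=-\delta$, and suppose that $k+k'z$ annihilates $A$, where $k,k'\in K$. By \eqref{eq:mult},
\[
0=(k+k'z)(f\delta)=\bigl((k-k'z)f\bigr)\,\delta\qquad\text{for all }f\in A.
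\]
As $A$ is a domain, $k-k'z$ annihilates $A$ too. Hence so do $k$ and $k'z$, and so does $k'$ because $zA=A$. Since $G_A=G$, we get $k=k'=0$.
\end{proof}

\subsection{Generating invariants}

The second lemma is the familiar calculation of the symmetric polynomials in two variables.

\begin{lemma}\label{lem:sym}
Let $B$ be a connected graded domain that is an $H$-module algebra. Suppose that $B^K$ is generated by commuting homogeneous elements $w,X,Y$, where $X$ and $Y$ are linearly independent of the same degree, and
\[
zw=w,\qquad zX=Y,\qquad XY\in\kk[w].
\]
Then $B^H=\kk[w,X+Y]$, and this is a polynomial ring in two variables.
\end{lemma}

\begin{proof}
Put $R=\kk[w,X+Y]$ and $\delta=X-Y$. Since $\delta^2=(X+Y)^2-4XY\in R$, we have $B^K=R+R\delta$. By Lemma \ref{lem:inv}(1), $z$ acts as $1$ on $R$ and as $-1$ on $R\delta$, so $B^H=R$.

A nonzero binary form is a product of linear forms, so it cannot vanish at $(X,Y)$ in the domain $B^K$. Thus $X$ and $Y$ are algebraically independent. As $B^K$ is integral over $R$, the two generators of $R$ are algebraically independent as well.
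\end{proof}

\section{The Hopf algebras \texorpdfstring{$H_{2n^2}$}{H(2n2)} of Pansera}\label{sec:P}

Put $q=p^2=e^{2\pi\sqrt{-1}/n}$. Let $K$ be the group algebra of $\langle x\rangle\times\langle y\rangle\cong\ZZ_n^2$, and let $E_b\in\kk\langle x\rangle$ be the primitive idempotent with $xE_b=q^bE_b$. The semisimple Hopf algebra $H=H_{2n^2}$ of \cite{P} is obtained from $K$ by adjoining $z$, with $\epsilon(z)=1$ and
\[
zx=yz,\quad zy=xz,\quad z^2=\sum_{b\in\ZZ_n}E_by^b,\quad \Delta(z)=\Bigl(\sum_{b\in\ZZ_n}E_b\otimes y^b\Bigr)(z\otimes z).
\]
Here $G=\ZZ_n^2$, where $|f|=(b,c)$ means $xf=q^bf$ and $yf=q^cf$. On this weight $z^2$ acts as $q^{bc}\neq0$, so Hypothesis \ref{hyp} holds. Since $z$ carries weight $(b,c)$ to weight $(c,b)$, the coproduct gives
\begin{equation}\label{eq:P}
z(fg)=q^{cb'}(zf)(zg)\qquad\text{if }|f|=(b,c),\ |g|=(b',c').
\end{equation}
The module $\pi_{i,j}$ has basis $u,v$, with
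\[
|u|=(i,j),\qquad |v|=(j,i),\qquad zu=q^{ij}v,\qquad zv=u.
\]
The algebras in parts (1) and (2) of Theorem \ref{thm:main} are $\kk\langle u,v\rangle/(vu-\gamma uv)$, with $\gamma=p^{i^2-j^2}$ and $\gamma=-p^{i^2-j^2}$ respectively.

\begin{theorem}\label{thm:P}
Let $(i^2-j^2,n)=1$ and $\gamma=\pm p^{i^2-j^2}$. Then $H_{2n^2}$ acts faithfully by $\pi_{i,j}$ on $A=\kk\langle u,v\rangle/(vu-\gamma uv)$. If $n$ is even or $\gamma=p^{i^2-j^2}$, then $A^H$ is the polynomial ring $\kk[u^nv^n,u^n+v^n]$.
\end{theorem}

\begin{proof}
The relation is a weight vector. By \eqref{eq:P} and $\gamma^2=q^{i^2-j^2}$,
\[
z(vu-\gamma uv)=q^{ij}\bigl(q^{i^2}uv-\gamma q^{j^2}vu\bigr)=-\gamma q^{ij+j^2}(vu-\gamma uv),
\]
so $H$ acts on $A$. The weights $(i,j)$ and $(j,i)$ form a basis of $\ZZ_n^2$, since their determinant is a unit. Hence $G_A=G$, and $A^K$ is generated by $X=u^n$ and $Y=v^n$. Equation \eqref{eq:P} gives $z(u^k)=q^{kij}z(u^{k-1})v$, so
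\[
zX=q^{ijn(n+1)/2}\,Y=(-1)^{ij(n+1)}Y=Y;
\]
the last step holds because $ij$ is even when $n$ is even. By Lemma \ref{lem:inv}(2) the action is faithful.

We have $YX=\gamma^{n^2}XY$ and $p^n=(-1)^{n+1}$. So $X$ and $Y$ commute if $n$ is even or $\gamma=p^{i^2-j^2}$, and then Lemma \ref{lem:sym} applies with $w=XY$.
\end{proof}

\begin{remark}\label{rem:odd}
In the remaining case, where $n$ is odd and $\gamma=-p^{i^2-j^2}$, the elements $X$ and $Y$ anticommute, and $A^H$ is the fixed ring of their transposition. This ring is known not to be AS regular \cite[Example 3.1]{KKZ1}. Indeed, it is noetherian, so if its global dimension were finite, its Hilbert series would be the reciprocal of a polynomial. But $z(X^kY^l)=(-1)^{kl}X^lY^k$, so with $X$ and $Y$ in degree one that series is
\[
\frac12\left(\frac1{(1-\tau)^2}+\frac1{1+\tau^2}\right)=\frac{1-\tau+\tau^2}{(1-\tau)^2(1+\tau^2)},
\]
which has a zero.
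\end{remark}

\section{The Hopf algebras \texorpdfstring{$\cA_{4m}$ and $\cB_{4m}$}{A(4m) and B(4m)} of Masuoka}\label{sec:M}

Let $H$ be one of the semisimple Hopf algebras $\cA_{4m}$, $\cB_{4m}$ of \cite[Definition 3.3]{M}. It has dimension $4m$ and is generated by a central grouplike element $a$ and by $s_+,s_-$. The relations are $a^2=s_\pm^2=1$, together with $(s_+s_-)^m=1$ for $\cA_{4m}$ and $(s_+s_-)^m=a$ for $\cB_{4m}$. Writing $e_0=(1+a)/2$ and $e_1=(1-a)/2$, one has $\epsilon(s_\pm)=1$ and
\[
\Delta(s_\pm)=s_\pm\otimes e_0s_\pm+s_\mp\otimes e_1s_\pm,\qquad S(s_\pm)=e_0s_\pm+e_1s_\mp.
\]

\subsection{The dihedral grading}

Put $z=s_+$ and $r=s_+s_-$, and let $K$ be the subalgebra generated by $a$ and $r$. Then $s_-=zr=r^{-1}z$, and the formulas above give
\[
\Delta(r)=r\otimes e_0r+r^{-1}\otimes e_1r,\qquad S(r)=e_0r^{-1}+e_1r,
\]
\[
\Delta(z)=z\otimes e_0z+zr\otimes e_1z=(1\otimes e_0+r^{-1}\otimes e_1)(z\otimes z).
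\]
So $K$ is a Hopf subalgebra, generated by commuting elements of finite order, and Hypothesis \ref{hyp} holds. Write $|f|=(\beta,\rho)$ if $af=\beta f$ and $rf=\rho f$. Since $H=K+Kz$ has dimension $4m$, the group $G$ consists of all $2m$ pairs with $\beta=\pm1$ and $\rho^m=1$ (for $\cA_{4m}$) or $\rho^m=\beta$ (for $\cB_{4m}$). For $|f|=(\beta,\rho)$ and $|g|=(\beta',\rho')$, the coproducts of $a$, $r$ and $z$ say that
\begin{equation}\label{eq:M}
|fg|=(\beta\beta',\,\rho^{\beta'}\rho'),\qquad
z(fg)=\begin{cases}(zf)(zg)&\text{if }\beta'=1,\\ \rho\,(zf)(zg)&\text{if }\beta'=-1.\end{cases}
\end{equation}
The first formula shows that $G$ is dihedral.

\subsection{Actions in dimension two and their fixed rings}

Fix $(\alpha,\mu)\in G$, say $\mu=\lambda^i$. Let $V$ be the $H$-module with basis $u,v$ and
\[
|u|=(\alpha,\mu),\qquad |v|=(\alpha,\mu^{-1}),\qquad zu=v,\qquad zv=u;
\]
thus $s_-u=\mu v$ and $s_-v=\mu^{-1}u$. This is the module $\pi_i^\alpha$ for $\cA_{4m}$, and the module $\pi_i$ for $\cB_{4m}$, where $\alpha=(-1)^i$. Let $d$ be the least positive integer with $\alpha^d=\mu^d=1$. Define $w,X,Y\in T(V)$ by
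\[
(w,X,Y)=\begin{cases}
\bigl(uv,\ u^d,\ v^d\bigr)&\text{if }\alpha=1,\\[2pt]
\bigl(u^2,\ (uv)^{d/2},\ (\mu\,vu)^{d/2}\bigr)&\text{if }\alpha=-1.
\end{cases}
\]
By \eqref{eq:M}, $w$ has trivial weight, and $zw$ equals $vu$ in the first case and $\mu v^2$ in the second. So the two planes in parts (3)--(7) of Theorem \ref{thm:main} have the common description
\[
B=\kk\langle u,v\rangle/(w-zw).
\]

\begin{proposition}\label{prop:M}
$H$ acts on $B$, and $G_B=\{(\alpha^k,\mu^k):k\in\ZZ\}$ has order $d$. The element $z$ acts nontrivially on $B^K$, and $B^H$ is the polynomial ring $\kk[w,X+Y]$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:inv}(1) for $T(V)$, the relation $w-zw$ spans a submodule, so $H$ acts on $B$. In $B$ the element $w$ is central and fixed by $z$.

Call a word in $u,v$ \emph{reduced} if it contains neither of the two monomials in the relation. So the reduced words are the powers of one letter if $\alpha=1$, and the alternating words if $\alpha=-1$. In $B$ every word is a scalar times a power of $w$ times a reduced word. The reduced words are linearly independent in $B$, because the ideal of relations lies in the span of the other words.

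For each $k\geq1$ there are two reduced words of length $k$, one ending in $u$ and one in $v$. By \eqref{eq:M} and induction, their weights are $(\alpha^k,\mu^k)$ and $(\alpha^k,\mu^{-k})$. This gives $G_B$. It also shows that a reduced word has trivial weight exactly when $d$ divides its length, so $B^K$ is generated by $w,X,Y$.

By \eqref{eq:M}, $z$ is multiplicative on the elements fixed by $a$. Also $zu=v$, and $z(uv)=\mu\,vu$ when $\alpha=-1$. Hence $zX=Y\neq X$. Finally $XY=YX=w^d$; when $\alpha=-1$ this follows from $(uv)(\mu\,vu)=(\mu\,vu)(uv)=w^2$. Now apply Lemma \ref{lem:sym}.
\end{proof}

\begin{theorem}\label{thm:M}
In cases \textup{(3)} and \textup{(4)} of Theorem \ref{thm:main}, $H$ acts faithfully on $A$, and $A^H$ is the polynomial ring $\kk[u^2,(uv)^m-(vu)^m]$ or $\kk[u^2,(uv)^m+(vu)^m]$, respectively.
\end{theorem}

\begin{proof}
Here $A=B$ and $\alpha=-1$. The order of $\mu$ is $2m$ in case (3) and the odd number $m$ in case (4). In both cases $d=2m$, so $G_B=G$. Apply Proposition \ref{prop:M} and Lemma \ref{lem:inv}(2), noting that $\mu^m=-1$ in (3) and $\mu^m=1$ in (4).
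\end{proof}

\section{The Hopf algebras \texorpdfstring{$\cA_{4m}$ for even $m$}{A(4m) for even m}}\label{sec:even}

Now let $H=\cA_{4m}$ with $m$ even, and let $(i,m)=1$. Then $\mu=\lambda^i$ has order $m$, so $d=m$ for either sign $\alpha$, and $G_B$ has index two in $G$. The variable $t$ supplies the missing coset.

The module $T_{c_1,c_2,c_3}$ is spanned by a vector $t$ on which $s_+,s_-,a$ act by $c_1,c_2,c_3$. In cases (5)--(7) of Theorem \ref{thm:main} we therefore have $A=B[t;\sigma]$ and $zt=\varepsilon t$, with the following data.
\begin{center}
\vspace*{.1in}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|c|}
\hline
Case & $\alpha$ & $|t|$ & Ore relations $R_1,\ R_2$ & $|R_1|,\ |R_2|$\\
\hline\hline
(5), (6) & $1,\ -1$ & $(-1,1)$ & $tu-\mu vt,\quad tv-ut$ & $(-\alpha,\mu),\ (-\alpha,\mu^{-1})$\\
\hline
(7) & $-1$ & $(1,-1)$ & $tu-ut,\quad tv+vt$ & $(-1,-\mu),\ (-1,-\mu^{-1})$\\
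\hline
\end{tabular}
\vspace*{.1in}
\end{center}
The map $\sigma$ multiplies the relation of $B$ by $-\mu$ in (5) and (6) and fixes it in (7), so it is an automorphism of $B$. Its square is a scalar on $V$, and hence preserves every graded subalgebra of $B$.

\begin{theorem}\label{thm:even}
In cases \textup{(5)--(7)} of Theorem \ref{thm:main}, $H$ acts faithfully on $A$, and $A^H=B^H[t^2;\sigma^2]$. Here $B^H$ is the polynomial ring $\kk[uv,u^m+v^m]$ in case \textup{(5)}, and $\kk[u^2,(uv)^{m/2}-(vu)^{m/2}]$ in cases \textup{(6)} and \textup{(7)}.
\end{theorem}

\begin{proof}
By \eqref{eq:M}, $R_1$ and $R_2$ are weight vectors, with the weights shown in the table. In (5) and (6) we have $z(tu)=\varepsilon tv$ and $z(vt)=\varepsilon\mu^{-1}ut$, so $zR_1=\varepsilon R_2$. In (7) we have $z(tu)=-\varepsilon tv$ and $z(ut)=\varepsilon vt$, so $zR_1=-\varepsilon R_2$. Since $z^2=1$, the Ore relations span a submodule, and $H$ acts on $A$. Equation \eqref{eq:M} also shows that $t^2$ has trivial weight and is fixed by $z$.

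The weight $|t|$ does not lie in $G_B=\{(\alpha^k,\mu^k)\}$. Indeed, $\mu^k=1$ forces $k$ to be even, which excludes $(-1,1)$. In case (7), $\mu^k=-1$ forces $k\equiv m/2\pmod m$ to be odd, which excludes $(1,-1)$. Since $G_B$ has index two, $G_A=G$, and the action is faithful by Proposition \ref{prop:M} and Lemma \ref{lem:inv}(2).

For odd $k$, the weights of $Bt^k$ lie in the coset $G_B|t|$, which does not contain the identity. Therefore $A^K=\bigoplus_k B^Kt^{2k}$. As $z$ fixes $t^2$, Lemma \ref{lem:inv}(1) gives
\[
A^H=\bigoplus_{k\geq0}B^Ht^{2k}=B^H[t^2;\sigma^2].
\]
Proposition \ref{prop:M} describes $B^H$, with $d=m$ and $\mu^{m/2}=-1$.
\end{proof}

Theorems \ref{thm:P}, \ref{thm:M} and \ref{thm:even} together prove Theorem \ref{thm:main}.

\end{document}
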